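\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hm}{\mathcal H^1}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}

\title{On effective resistance in graph-like continua:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos proved that effective resistances converge along every graph approximation of a graph-like continuum of finite length. We give a short, self-contained proof that needs no decomposition of the space, and that identifies the limit by an explicit formula.
\end{abstract}

\section{Introduction}

Graph-like continua were introduced by Thomassen and Vella \cite{TV} as a class of spaces in which much of finite graph theory survives; see \cite{EGP} for several characterizations. They include the Hawaiian earring and the Freudenthal compactifications of connected, locally finite graphs. Georgakopoulos \cite{G} showed that each such continuum $X$ can be approximated from within by finite graphs, and that the effective resistances of these graphs converge if the 1-dimensional Hausdorff measure $\Hm(X)$ is finite. With Kolesko \cite{GK} he used this in a construction of Brownian motion on $X$.

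The difficulty is that the edges of $X$ may carry only part of its length, so that it is not enough to keep finitely many edges and contract the rest. The proof in \cite{G}, which is the only one we know of, overcomes this with a structure theorem: up to a null set, $X$ is a disjoint union of almost straight pieces with two frontier points each, called pseudo-edges. These are found by a detailed analysis of the ways in which an arc can be bypassed, followed by an infinite recursion. One then has to control how the approximating graphs meet the pseudo-edges, and to estimate the error in a series of network reductions.

We avoid all of these steps by writing down the limit in advance. For $p,q\in X$, a \emph{$p$--$q$~mixture} is a finite family $(A_j,\lambda_j)_j$, where each $A_j$ is a subcontinuum of $X$ containing $p$ and $q$, and the $\lambda_j$ are positive numbers with sum 1. Its \emph{overlap} is
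\[
\sum_{j,k}\lambda_j\lambda_k\,\Hm(A_j\cap A_k),
\]
the expected length shared by two members drawn independently according to the weights. The following is \cite[Theorem~1.1]{G}, with a formula for the limit added. The terminology is recalled in Section~\ref{prel}.

\begin{theorem}\label{main}
Let $(G_n)$ be a graph approximation of a graph-like continuum\footnote{The statement in \cite{G} has the word `space' here, but both the sentence introducing it and its proof concern continua. Section~\ref{outlook} shows that it has to be read in this way.} $X$ with $\Hm(X)<\infty$. If $p_n,q_n\in G_n$ converge to $p,q\in X$ respectively, then $R_{G_n}(p_n,q_n)$ converges to
\begin{equation}\label{formula}
R(p,q):=\inf\ \sum_{j,k}\lambda_j\lambda_k\,\Hm(A_j\cap A_k),
\end{equation}
where the infimum ranges over all $p$--$q$~mixtures. In particular, the limit is finite and depends only on $X$, $p$ and $q$.
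\end{theorem}

The idea of the proof is that the overlap barely changes when the $A_j$ are slightly enlarged, simply because $\Hm$ is a finite measure. Every neighbourhood of a continuum containing $p$ and $q$ eventually contains a $p_n$--$q_n$~path of $G_n$, which gives the upper bound. Conversely, a $p_n$--$q_n$~path becomes a continuum containing $p$ and $q$ once we add two small sets to it, which gives the lower bound.

For finite graphs, formula \eqref{formula} is known. It underlies the method of random paths \cite{LP}, and it is the description of discrete modulus as a minimal expected overlap due to Albin and Poggi-Corradini \cite{AP}, combined with Duffin's identification of extremal length with resistance \cite{D}. A related duality in metric measure spaces is developed in \cite{ADS}. Our contribution is the observation that this formula, with continua in place of paths, passes directly to the limit. We include a proof of the finite case, and use no result of \cite{G} or of the other works just mentioned.

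\section{Preliminaries}\label{prel}

\subsection{Standard definitions and facts}

By a \emph{continuum} we mean a non-empty compact connected metric space; a single point is allowed. We write $\partial W$ for the frontier of a set $W$. Neighbourhoods need not be open, and `almost all' means all but finitely many.

We use the following textbook facts. A compact, totally disconnected metric space has a basis of clopen sets. If a connected set is covered by open sets, then any two of its points are linked by a finite chain of these sets in which consecutive members intersect. Finally, $\Hm$ is a Borel measure that vanishes on points and assigns to each arc its length.

\subsection{Graph-like spaces and their approximations}

Our definitions are those of \cite{G}. An \emph{edge} of a metric space $X$ is an open subset that is homeomorphic to $(0,1)$ and whose closure is an arc. The ends of that arc are the \emph{endpoints} of the edge. An \emph{edge-set} is a family of pairwise disjoint edges, and $X$ is \emph{graph-like} if $X\sm\bigcup E$ is totally disconnected for some edge-set $E$.

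Let us call $C\subseteq X$ a \emph{cell} if it is a component of $X\sm\bigcup F$ for some finite edge-set $F$. Cells are closed, so the cells of a continuum are continua.

A \emph{graph in $X$} is a subspace $G$ homeomorphic to a finite simplicial 1-complex. Its edges, which need not be edges of $X$, are given the lengths $\ell(e)=\Hm(e)$. By subdividing, we regard any given points of $G$ as vertices. Two points of a connected subset of $G$ are joined by a path inside that subset, which we take to be a single point if they coincide.

A sequence $(G_n)$ of graphs in $X$ is a \emph{graph approximation} if, whenever $F$ is a finite edge-set and $C$ is a component of $X\sm\bigcup F$, exactly one component of $G_n\sm\bigcup F$ meets $C$ for almost all $n$. A component that meets $C$ lies in $C$, so this says that
\begin{equation}\label{approx}
\text{for every cell $C$, the set $G_n\cap C$ is non-empty and connected for almost all $n$.}
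\end{equation}

\section{Following a continuum by paths}

In this section we show that a graph approximation eventually contains a path close to any given subcontinuum. We first need a supply of small cells. The next lemma is a variant of \cite[Corollary~2.7]{G}, which is derived there from results of \cite{TV}. We prove it directly, using clopen sets of vertices as in \cite{EGP}.

\begin{lemma}\label{cells}
Let $X$ be a graph-like continuum, let $U\subseteq X$ be open, and let $x\in U$. Then some cell contained in $U$ is a neighbourhood of $x$.
\end{lemma}

\begin{proof}
Let $E$ be an edge-set for which the compact set $V:=X\sm\bigcup E$ is totally disconnected. Splitting an edge at $x$ if necessary, we may assume that $x\in V$. Choose a clopen subset $V_0$ of $V$ with $x\in V_0\subseteq U$, and then an open set $W\supseteq V_0$ of $X$ whose closure misses the closed set $(V\sm V_0)\cup(X\sm U)$.

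The compact set $\partial W$ misses $V$, so it is covered by the disjoint open sets $e\in E$. Hence it meets only finitely many of them, each in a compact set. Shortening these edges slightly at both ends, we obtain a finite edge-set $F$ that covers $\partial W$ and for which $Y:=X\sm\bigcup F$ is a neighbourhood of $x$. The component $C$ of $Y$ containing $x$ misses $\partial W$, and so $C\subseteq W\subseteq U$.

It remains to see that $C$ is open in $Y$. A non-empty clopen subset of $Y$ containing no endpoint of an edge in $F$ is clopen in $X$, and hence equals $X$. Thus a partition of $Y$ into non-empty clopen sets has at most $2|F|+1$ parts. In a partition with as many parts as possible every part is connected, so $C$ is one of them.
\end{proof}

\begin{lemma}\label{follow}
Let $(G_n)$ be a graph approximation of a graph-like continuum $X$, and let $p_n,q_n\in G_n$ converge to $p,q$. Suppose that $p,q\in A\subseteq U\subseteq X$, where $A$ is connected and $U$ is open. Then almost every $G_n$ has a $p_n$--$q_n$~path contained in $U$.
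\end{lemma}

\begin{proof}
By Lemma~\ref{cells}, the interiors of the cells contained in $U$ cover $A$. As $A$ is connected, there are cells $C_1,\dots,C_m\subseteq U$ such that $p$ is interior to $C_1$, $q$ is interior to $C_m$, and the interiors of consecutive cells intersect. Each of these intersections contains a cell, again by Lemma~\ref{cells}. So \eqref{approx} implies that, for almost all $n$, the sets $G_n\cap C_1,\dots,G_n\cap C_m$ are connected and consecutive ones intersect. Their union is then a connected subset of $G_n\cap U$, and it contains $p_n$ and $q_n$ for almost all $n$.
\end{proof}

\section{Convergence of effective resistances}

\subsection{Resistance and overlap in a finite graph}

Let $p\ne q$ be vertices of a graph $G$ of finite length in $X$. A \emph{$p$--$q$~flow of strength $s$} is an antisymmetric real function $i$ on the directed edges of $G$ whose net outflow is $s$ at $p$, $-s$ at $q$, and $0$ at all other vertices. Its \emph{energy} is $\sum_e |i(e)|^2\ell(e)$, with each edge counted once. The \emph{effective resistance} $R_G(p,q)$ is the infimum of the energies of the $p$--$q$~flows of strength 1. We put $R_G(p,p):=0$.

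Here is the known finite case of \eqref{formula}, with the usual proof by flow decomposition.

\begin{lemma}\label{finite}
$R_G(p,q)$ is the infimum of the overlaps of the mixtures $(P_j,\lambda_j)_j$ in which every $P_j$ is a $p$--$q$~path in $G$.
\end{lemma}

\begin{proof}
We may assume that $p\neq q$. Given such a mixture, let $w(e):=\sum_{j:\,e\subseteq P_j}\lambda_j$. Expanding the square shows that the overlap equals $\sum_e w(e)^2\ell(e)$. Write $i_P$ for the flow that sends one unit along a $p$--$q$~path $P$. Then $i:=\sum_j\lambda_j i_{P_j}$ has strength 1 and satisfies $|i|\le w$, so $R_G(p,q)$ is at most the overlap.

Conversely, let $i$ be a $p$--$q$~flow of strength $s>0$. The set of vertices reachable from $p$ along directed edges with $i>0$ has net outflow at most 0, so it contains $q$. Thus $i$ is positive along some $p$--$q$~path $P$. Let $\lambda$ be the least of $s$ and the values of $i$ along $P$. Subtracting $\lambda i_P$ from $i$ lowers the strength by $\lambda$, lowers $|i|$ by $\lambda$ on $P$, and changes nothing elsewhere. Moreover, either the strength becomes 0 or the support shrinks. Starting from any flow $i$ of strength 1, we therefore reach strength 0 in finitely many such steps. The paths and weights used form a mixture with $w\le |i|$, whose overlap is thus at most the energy of $i$.
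\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
The mixture consisting of $X$ alone shows that $R(p,q)\le\Hm(X)<\infty$.

For the upper bound, fix a $p$--$q$~mixture $(A_j,\lambda_j)_j$ and $\delta>0$, and let $A_j^\delta$ be the set of points at distance less than $\delta$ from $A_j$. By Lemma~\ref{follow}, almost every $G_n$ has a $p_n$--$q_n$~path in each of the finitely many sets $A_j^\delta$. Giving these paths the weights $\lambda_j$, we obtain from Lemma~\ref{finite} that
\[
\limsup_n R_{G_n}(p_n,q_n)\le\sum_{j,k}\lambda_j\lambda_k\,\Hm(A_j^\delta\cap A_k^\delta).
\]
As $\delta\downarrow0$, the set $A_j^\delta\cap A_k^\delta$ decreases to $A_j\cap A_k$, because $A_j$ and $A_k$ are closed. Since $\Hm(X)<\infty$, the right-hand side tends to the overlap of our mixture. Hence $\limsup_n R_{G_n}(p_n,q_n)\le R(p,q)$.

For the lower bound, fix $\eps>0$. As $\Hm$ is finite and vanishes on points, $\{p,q\}$ has an open neighbourhood of measure less than $\eps$. So Lemma~\ref{cells} provides cells $C$ and $C'$ that are neighbourhoods of $p$ and $q$ respectively and satisfy $\Hm(C\cup C')<\eps$. For almost all $n$ we have $p_n\in C$ and $q_n\in C'$. For such $n$, every mixture $(P_j,\lambda_j)_j$ of $p_n$--$q_n$~paths in $G_n$ yields a $p$--$q$~mixture with the same weights and with members $A_j:=C\cup P_j\cup C'$. Since
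\[
\Hm(A_j\cap A_k)\le\Hm(P_j\cap P_k)+\eps,
\]
the overlap grows by at most $\eps$. By Lemma~\ref{finite}, this gives $R(p,q)\le R_{G_n}(p_n,q_n)+\eps$. Hence $R(p,q)\le\liminf_n R_{G_n}(p_n,q_n)$.
\end{proof}

Two further properties of $R$, stated in \cite[Theorem~5.3]{GK} and \cite[Corollary~7.4]{G}, can be read off from \eqref{formula}.

\begin{corollary}
Let $X$ be as in Theorem~\ref{main}. Then $R(p,q)\le R_G(p,q)$ for every graph $G$ in $X$ containing $p$ and $q$. Moreover, every locally isometric homeomorphism from $X$ to another metric space preserves $R$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{finite}, as paths are continua. For the second, such a map preserves both subcontinua and $\Hm$.
\end{proof}

\section{Outlook}\label{outlook}

Our proof used that $X$ is graph-like only to obtain Lemma~\ref{cells}. It therefore applies to any sequence of graphs in any continuum of finite length, provided that every point has arbitrarily small closed connected neighbourhoods $C$ for which $G_n\cap C$ is non-empty and connected for almost all $n$.

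On the other hand, Theorem~\ref{main} does not extend to connected graph-like spaces of finite length that are not compact. The following example plays no part in the proof above.

\medskip
\emph{Example.} In the circle $S=\mathbb R/\mathbb Z$, let $p=1/8$ and $q=7/8$, and let $D$ be a countable dense set of irrational points. Choose closed arcs $I_1,I_2,\ldots\subseteq S\sm\{0,p,q\}$, with rational endpoints and total length at most $1/4$, so that each point of $D$ lies in infinitely many of them. For each $k$, attach to $S$ a new arc $b_k$ with the same endpoints and length as $I_k$. Give the result its path metric, and delete $D$. The remaining subspace $X$ is graph-like, and $\Hm(X)\le5/4$.

Given $n$, go through $D$ in order. For each point not yet covered, select an $I_k$ that contains it and misses both the earlier selections and the endpoints of $I_1,\dots,I_n$. Replacing every selected $I_k$ by $b_k$ turns $S$ into an isometric circle $S_n\subseteq X$. Put $G_n:=S_n\cup b_1\cup\dots\cup b_n$. Obtain $G_n'$ from $G_n$ by deleting an open arc of $S_n$ around $0$ that misses $p$, $q$ and $b_1,\dots,b_n$.

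The endpoints of the $b_k$ are branch points and are dense in $S$, so each edge of $X$ lies in some $b_k$. Deleting a finite edge-set therefore leaves finitely many closed intervals cut out of the interiors of the $b_k$, and a remainder $C$. For almost all $n$, both $G_n$ and $G_n'$ contain those intervals and meet $C$ in a connected set containing $p$. The union of these connected sets is dense in $C$, so $C$ is connected. Thus $X$ is connected and both sequences satisfy \eqref{approx}.

The arc of $S_n$ through $0$ shows that $R_{G_n}(p,q)\le1/4$. But a $p$--$q$~path in $G_n'$ avoids $0$, so it contains $[1/8,7/8]\sm\bigcup_k I_k$, as one sees by projecting each $b_k$ onto $I_k$. Hence $R_{G_n'}(p,q)\ge1/2$ by Lemma~\ref{finite}, and the two sequences of resistances have no common limit.

\medskip
We have not reproved the pseudo-edge decomposition itself, which is also used in \cite{GK}. This leaves a natural question.

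\begin{question}
Can the uniqueness of Brownian motion on a graph-like continuum of finite length be proved by an equally direct argument from \eqref{formula}?
\end{question}

\end{document}
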